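\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fo}{\operatorname{FPP}_1}
\newcommand{\Fl}{\operatorname{FPP}_\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof that first passage percolation\\ in hostile environment is not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In first passage percolation in a hostile environment, an infection $\Fo$ of rate $1$ competes with an infection $\Fl$ of rate $\lambda$, which is released from dormant seeds of density $\mu$. Candellero and Stauffer showed that raising $\mu$ can take $\Fo$ from extinction to survival. We give a short and elementary proof, in which a count of paths replaces their analysis through branching random walks. The two densities can be prescribed arbitrarily, and a single graph of bounded degree works for all small $\lambda$. The same argument gives quasi-transitive examples, both for $\mu$ and for $\lambda$.
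\end{abstract}

\section{Introduction}

\emph{First passage percolation in a hostile environment} (FPPHE) is a competition between two infections, $\Fo$ and $\Fl$, on an infinite connected graph of bounded degree. The first starts from a fixed vertex, the \emph{origin}, and crosses edges at rate $1$. Every other vertex independently holds, with probability $\mu$, a dormant \emph{seed} of the second. A seed wakes up when either infection tries to enter its vertex, and $\Fl$ then spreads from there at rate $\lambda$. No vertex ever changes its infection. We say that $\Fo$ \emph{survives} if it infects infinitely many vertices; these automatically form a connected set.

Sidoravicius and Stauffer \cite{SS} introduced the model in their study of multiparticle diffusion limited aggregation. They proved that $\Fo$ can survive on $\mathbb Z^d$, $d\geq2$, when $\lambda<1$ and $\mu$ is small. Coexistence of the two infections was later established on hyperbolic non-amenable graphs \cite{CS21} and on $\mathbb Z^d$, $d\geq3$ \cite{FS}.

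One might expect additional seeds to harm $\Fo$. But a seed slows the growth near it, and so postpones the waking of other seeds. Candellero and Stauffer \cite{CS} used this effect to show that the survival probability need not be monotone. Related counterexamples are known for coexistence in the two-type Richardson model \cite{DH} and for survival in the zombie infection model \cite{BBM}.

Our aim is a short proof of the main result of \cite{CS} (Theorem 1.1 there), which we obtain for an arbitrary pair of densities. Write $\P_{\mu,\lambda}$, or simply $\P$, for the law of the process.

\begin{theorem}\label{thm:main}
Let $0<\mu_1<\mu_2<1$. There is an infinite connected graph of bounded degree on which, for every $0<\lambda\leq(1-\mu_2)^2/162$,
\[
\P_{\mu_1,\lambda}(\Fo\text{ survives})=0
\quad\text{and}\quad
\P_{\mu_2,\lambda}(\Fo\text{ survives})>0 .
\]
\end{theorem}

\begin{remark}
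Here the graph is fixed before $\lambda$, as in the statement in \cite{CS}. The graph constructed in \cite{CS} is chosen after $\lambda$ (see Section 4 there), and is moreover quasi-transitive, meaning that its automorphism group has finitely many orbits of vertices. We prove that version too, in Theorem \ref{thm:qt}. We do not claim that one quasi-transitive graph works for all small $\lambda$.
\end{remark}

The only result we quote is the survival criterion for branching processes \cite[Chapter 5]{LP}. Suppose that each edge of the rooted $\Phi$-ary tree is open independently with probability $p$. Then the open cluster of the root is infinite with positive probability if $p>1/\Phi$, and is almost surely finite if $p<1/\Phi$.

\subsection{Idea of the proof}

\paragraph{Construction of the graph.}
We keep the overall plan of \cite{CS}. The edges of a tree are replaced by finite \emph{tiles}. In each tile a long upper route races against shorter lower routes. A lower route ends with a path that almost certainly contains a seed, so $\Fo$ gets through only if the lower routes are delayed.

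In \cite{CS} the delay comes from the percolation threshold of a binary tree. Here each lower route simply begins with a path of fixed length, the \emph{switch}. One seed in the switch slows the whole remaining route to rate $\lambda$. We also let the tiles grow with their distance from the origin, so that for every small $\lambda$ all distant tiles behave as intended. Growing pieces joined by paths of sublinear length were used earlier by Deijfen and H\"aggstr\"om \cite{DH}.

\paragraph{Analysis of the process.}
The routes require long pieces that $\Fo$ crosses, in linear time, with probability bounded away from zero. The corresponding step is the hardest part of \cite{CS} (Section 5 there). It uses concentration for minima of branching random walks and harmonic moments of branching processes. We use instead two trees whose leaves are joined by long paths. Different crossings of this graph are nearly disjoint, and a union bound gives a success probability of at least $1/32$. The computation is a variant of the second moment count of paths that Fill and Pemantle \cite{FP} used on the hypercube; see also \cite{KSS}, where the hypercube is compared to two trees patched together.

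\paragraph{Conclusion of the proof.}
Suppose that there are $m$ lower routes and that a switch is free of seeds with probability $s$. Then $\Fo$ passes a large tile with probability between a constant times $(1-s)^m$ and about $(1-s/32)^m$. We make $s$ more than $32$ times larger at $\mu_1$ than at $\mu_2$. For large $m$ the tile is then much easier to pass at $\mu_2$, and it remains to choose the degree of the tree.

\paragraph{Organization of the paper.}
Section \ref{sec:graph} builds the graphs and deduces the theorems from an estimate on tiles, Proposition \ref{prop:tile}. Section \ref{sec:tile} derives this estimate from Proposition \ref{prop:fast}, which is proved in Section \ref{sec:fast}.

\subsection{Passage times}

Throughout, $0<\lambda<1$ and all paths are self-avoiding. We use the standard construction of the process from independent exponential weights $\omega_e$ of mean $1$, one for each edge. An infected vertex has \emph{type} $1$ or $\lambda$, and the origin gets type $1$ at time $0$. A vertex $v$ that gets type $\gamma$ at time $t$ makes an \emph{attempt} of type $\gamma$ on each neighbor $w$ at time $t+\omega_{vw}/\gamma$. The first attempt on an uninfected vertex infects it. The vertex gets type $\lambda$ if it is a seed, and the type of the attempt otherwise. Ties have probability zero.

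A path $\pi=(v_0,\dots,v_k)$ is \emph{clean} if none of $v_1,\dots,v_{k-1}$ is a seed. Its \emph{weight} $\omega(\pi)$ is the sum of the weights of its edges, and its \emph{passage time} is
\[
T(\pi):=\sum_{i=1}^k\frac{\omega_{v_{i-1}v_i}}{\gamma_i},
\qquad
\gamma_i:=\begin{cases}\lambda&\text{if one of $v_1,\dots,v_{i-1}$ is a seed,}\\ 1&\text{otherwise.}\end{cases}
\]
Thus $\omega(\pi)\leq T(\pi)\leq\omega(\pi)/\lambda$, and every subpath of $\pi$ has passage time at most $T(\pi)$.

Tracing successful attempts backwards from a vertex $x$ gives a path $\pi$ from the origin to $x$, the \emph{infection path} of $x$. The vertex $x$ is infected at time $T(\pi)$, and the attempt that infects it has type $1$ if and only if $\pi$ is clean. Note that an infection path need not minimize $T$.

\begin{definition}[Blocks]
A \emph{block} $H$ is a finite connected graph with two distinct marked vertices, the \emph{entrance} and the \emph{exit}. Its other vertices are \emph{inner}, and a \emph{crossing} is a path from the entrance to the exit. Run FPPHE on $H$ alone, with the entrance as origin (ignoring any seed there). Let $\tau(H)$ be the time of the first attempt on the exit, and say that $H$ \emph{delivers} the type of this attempt. The block is \emph{open} if it delivers type $1$ and its exit is not a seed. Set
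\[
p(H):=\P(H\text{ is open}).
\]
\end{definition}

The time $\tau(H)$ and the delivered type depend only on the edges and inner vertices of $H$. Blocks will be glued to each other only at marked vertices, and the origin will never be inner. So if the entrance of $H$ is infected before the exit, nothing else can enter $H$ until the exit is infected. During this period one sees in $H$ a time shift of the process on $H$ alone if the entrance has type $1$, and only attempts of type $\lambda$ otherwise. We use this observation freely.

\section{Construction of the graph}\label{sec:graph}

The tiles depend on a block $S$ and on positive integers $m$ and $D$. We put $d:=D^4$ and always work under the assumption
\begin{equation}\label{eq:standing}
D(1-\mu)\geq8\quad\text{and}\quad\lambda\leq\frac1{2D^2}.
\end{equation}

\subsection{The tile $G_n$}

Let $n\geq1$, and let $W_{n,0}$ be a path with $2n$ edges, with its ends as entrance and exit. To obtain $W_{n,h}$, take $d$ disjoint copies of $W_{n,h-1}$, join a new entrance by an edge to each of their entrances, and join a new exit by an edge to each of their exits. By induction, $W_{n,h}$ has exactly $d^h$ crossings, each with $2n+2h$ edges. The \emph{double tree} is $W_n:=W_{n,n}$. It consists of two $d$-ary trees of height $n$ whose corresponding leaves are joined by paths with $2n$ edges.

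The \emph{tile} $G_n$ is a block with entrance $O$ and exit $B$. It is the union of $m+1$ blocks from $O$ to $B$, which are otherwise disjoint (Figure \ref{fig:tile}).
\begin{itemize}
\item The \emph{upper part} is a copy of $W_{2Dn}$.
\item Each of the $m$ \emph{lower parts} consists of three blocks in series, the exit of one being the entrance of the next: a copy of $S$ (the \emph{switch}), a copy of $W_n$, and a path with $\lceil\sqrt n\,\rceil$ edges (the \emph{filter}).
\end{itemize}
The degrees in $G_n$ are bounded uniformly in $n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[fill=gray!15] (0,0)--(3,1.5)--(8,1.5)--(11,0)--(8,0.3)--(3,0.3)--cycle;
\node at (5.5,0.9) {$W_{2Dn}$};
\draw (0,0)--(3,-1.1) node[midway,below left] {switch};
\draw[fill=gray!15] (3,-1.1)--(4.2,-0.6)--(6.8,-0.6)--(8,-1.1)--(6.8,-1.6)--(4.2,-1.6)--cycle;
\node at (5.5,-1.1) {$W_n$};
\draw (8,-1.1)--(11,0) node[midway,below right] {filter};
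\fill (0,0) circle (2pt) node[left] {$O$};
\fill (11,0) circle (2pt) node[right] {$B$};
\fill (3,-1.1) circle (2pt);
\fill (8,-1.1) circle (2pt);
\end{tikzpicture}
\caption{The tile $G_n$, with only one of its $m$ lower parts drawn.}\label{fig:tile}
\end{figure}

\subsection{Behavior of FPPHE on a tile}

Call a copy of $W_n$ \emph{fast} if it delivers type $1$ and $\tau(W_n)\leq n$.

\begin{proposition}\label{prop:fast}
Assume \eqref{eq:standing}. For all large $n$, the double tree $W_n$ is fast with probability at least $1/32$.
\end{proposition}

The next statement says that a tile reverses the behavior of its switches.

\begin{proposition}\label{prop:tile}
Assume \eqref{eq:standing} and let $s:=p(S)$. As $n\to\infty$, with $S,m,D,\mu,\lambda$ fixed,
\[
\frac{1-\mu}{32}\,(1-s)^m-o(1)\ \leq\ p(G_n)\ \leq\ \Bigl(1-\frac s{32}\Bigr)^m+o(1).
\]
\end{proposition}

\subsection{The infinite graph $\G^\infty$}

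Take the rooted $\Phi$-ary tree. For each $n\geq1$, replace every edge between generations $n-1$ and $n$ by a copy of $G_n$, with $O$ at the parent and $B$ at the child. The resulting graph $\G^\infty$ is infinite, connected and of bounded degree. Its origin is the root, and we call the vertices of the original tree \emph{junctions}.

Whether a tile is open depends only on its edges and on its vertices other than $O$. Hence the tiles are open independently. The exit of a tile can be reached from the origin only through that tile, so it gets type $1$ if and only if the entrance has type $1$ and the tile is open. Also, a tile containing a vertex of type $1$ contains a junction of type $1$. As the tiles are finite,
\begin{equation}\label{eq:perc}
\Fo\text{ survives}\iff\text{open tiles connect the root to infinitely many junctions.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

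\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D:=\lceil8/(1-\mu_2)\rceil\leq9/(1-\mu_2)$. Then \eqref{eq:standing} holds whenever $\mu\leq\mu_2$ and $\lambda\leq(1-\mu_2)^2/162$. Let $S$ be a path with $r$ edges. At density $\mu_i$ it is open with probability $s_i=(1-\mu_i)^r$, and we fix $r$ so large that $s_1>32s_2$. Then $1-s_1/32<1-s_2$, so there are integers $m$ and $\Phi$ with
\begin{equation}\label{eq:Phi}
\Bigl(1-\frac{s_1}{32}\Bigr)^m<\frac1\Phi<\frac{1-\mu_2}{32}\,(1-s_2)^m .
\end{equation}
Indeed, for large $m$ the right-hand side is more than twice the left-hand side, and then their reciprocals differ by more than $1$. This defines $\G^\infty$ without reference to $\lambda$.

Now fix any $\lambda\leq(1-\mu_2)^2/162$. At density $\mu_1$, Proposition \ref{prop:tile} and \eqref{eq:Phi} give $\limsup_n\Phi\,p(G_n)<1$. The expected number of junctions of generation $n$ connected to the root by open tiles is $\prod_{k=1}^n\bigl(\Phi\,p(G_k)\bigr)$, which tends to $0$. By \eqref{eq:perc}, $\Fo$ dies out almost surely.

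At density $\mu_2$, the same two facts give $p>1/\Phi$ and $n_0$ such that $p(G_n)\geq p$ for all $n>n_0$. Fix a junction of generation $n_0$. With positive probability the tiles between it and the root hold no seeds, and so are open. Independently, with positive probability, open tiles connect it to infinitely many of its descendants. By \eqref{eq:perc}, $\Fo$ survives with positive probability.
\end{proof}

If the rates are given in advance, one tile can be used throughout. The next result includes non-monotonicity in $\lambda$, for which a different construction is sketched in \cite[Section 2.4]{CS}.

\begin{theorem}\label{thm:qt}
Let $0<\mu_1\leq\mu_2<1$ and $0<\lambda_1\leq\lambda_2\leq(1-\mu_2)^2/162$, with $(\mu_1,\lambda_1)\neq(\mu_2,\lambda_2)$. There is an infinite connected quasi-transitive graph of bounded degree on which
\[
\P_{\mu_1,\lambda_1}(\Fo\text{ survives})=0
\quad\text{and}\quad
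\P_{\mu_2,\lambda_2}(\Fo\text{ survives})>0 .
\]
\end{theorem}

\begin{proof}
Let $S$ consist of $r$ triangles in series. A triangle delivers type $\lambda$ exactly when its inner vertex is a seed, is infected before the exit, and then makes its attempt on the exit before the entrance does. By the memoryless property,
\[
p(S)=\Bigl[(1-\mu)\Bigl(1-\mu\cdot\frac12\cdot\frac{\lambda}{1+\lambda}\Bigr)\Bigr]^r .
\]
The bracket is strictly decreasing in $\mu$ and in $\lambda$. So for large $r$ the values $s_i$ of $p(S)$ at $(\mu_i,\lambda_i)$ satisfy $s_1>32s_2$. Choose $D,m,\Phi$ as above. By Proposition \ref{prop:tile} and \eqref{eq:Phi}, we can fix $n$ so that $p(G_n)<1/\Phi$ at $(\mu_1,\lambda_1)$ and $p(G_n)>1/\Phi$ at $(\mu_2,\lambda_2)$.

Following \cite{CS}, orient the $(\Phi+1)$-regular tree so that every vertex has one parent and $\Phi$ children, and replace each edge by a copy of $G_n$ from parent to child. The oriented tree is edge-transitive, so the new graph is quasi-transitive. Let the origin be a junction $o_0$, with ancestors $o_1,o_2,\dots$. Except for the tiles between consecutive $o_i$, it remains true that the exit of a tile gets type $1$ if and only if its entrance has type $1$ and it is open.

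If $p(G_n)>1/\Phi$, then $\Fo$ survives among the descendants of $o_0$ with positive probability. If $p(G_n)<1/\Phi$, then almost surely each $o_i$ is connected by open tiles to only finitely many of its descendants. Almost surely, some $o_k$ is also a seed. Every junction of type $1$ then lies in one of the finite clusters descending from $o_0,\dots,o_{k-1}$, so $\Fo$ dies out.
\end{proof}

\begin{remark}
We add two comments.
\begin{enumerate}
\item Take $\lambda_1=\lambda_2$ in Theorem \ref{thm:qt}. Since $p(G_n)$ is a polynomial in $\mu$, the two conclusions persist on open intervals around $\mu_1$ and $\mu_2$. This polynomial equals $1$ at $\mu=0$ and $0$ at $\mu=1$. We thus recover the intervals of densities and the three phase transitions found in \cite[Section 2.4]{CS}.
\item A tree of identical tiles could not give Theorem \ref{thm:main}. In a fixed block $H$, once $\min_e\omega_e/\lambda>\sum_e\omega_e$, type $1$ finishes spreading before any attempt of type $\lambda$ is made. So $p(H)\to(1-\mu)\,\P(H\text{ has a clean crossing})$ as $\lambda\to0$, and this limit is strictly decreasing in $\mu$.
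\end{enumerate}
\end{remark}

\section{Analysis of the process on the tile}\label{sec:tile}

\begin{proof}[Proof of Proposition \ref{prop:tile}]
Let $\mathcal E_n$ be the event that all of the following hold.
\begin{itemize}
\item[(a)] Every crossing of each of the $m$ copies of $W_n$ has weight greater than $n/D$.
\item[(b)] Every crossing of the upper part has weight greater than $2n$.
\item[(c)] In each lower part, the edges of the switch and the filter have total weight at most $\lambda n$.
\item[(d)] No filter is clean.
\end{itemize}
A path with $k$ edges has weight at most $x$ with probability at most $x^k/k!\leq(ex/k)^k$. Since $W_n$ has $D^{4n}$ crossings, each with $4n$ edges,
\[
\P\bigl(\text{some crossing of $W_n$ has weight at most }n/D\bigr)\leq D^{4n}\Bigl(\frac e{4D}\Bigr)^{4n}=\Bigl(\frac e4\Bigr)^{4n}\longrightarrow0 .
\]
This handles (a) and, with $2Dn$ in place of $n$, also (b). The total weights in (c) have mean $O(\sqrt n)$, so Markov's inequality applies. Finally, (d) fails with probability at most $m(1-\mu)^{\sqrt n-1}$. Therefore $\P(\mathcal E_n)\to1$.

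The $m+1$ parts do not interact until $B$ is infected. So the tile delivers the same type as the part with the smallest $\tau$.

\emph{Upper bound.}
Suppose that $\mathcal E_n$ holds and that some lower part has an open switch and a fast double tree. In the process on this part, the double tree is entered with type $1$ and crossed within time $n$. By (c), the switch and the filter together take time at most $n$. So this part has $\tau\leq2n$, while the upper part has $\tau>2n$ by (b). Hence the infection path of $B$ runs through one of the filters, and by (d) the tile is not open.

By Proposition \ref{prop:fast}, for large $n$ each lower part has an open switch and a fast double tree with probability at least $s/32$, independently of the others. Thus
\[
p(G_n)\leq(1-s/32)^m+\P(\mathcal E_n^c).
\]

\emph{Lower bound.}
Suppose that no switch is open, the upper part is fast, and $B$ is not a seed. These events are independent, so for large $n$ they occur together with probability at least $(1-s)^m(1-\mu)/32$. In the process on any lower part, the double tree is entered with type $\lambda$. If $\mathcal E_n$ also holds, then (a) and \eqref{eq:standing} show that every lower part has
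\[
\tau>\frac n{D\lambda}\geq2Dn .
\]
The upper part delivers type $1$ by time $2Dn$, so the tile is open. Thus
\[
p(G_n)\geq\frac{1-\mu}{32}(1-s)^m-\P(\mathcal E_n^c).\qedhere
\]
\end{proof}

\section{Analysis of FPPHE on a double tree: proof of Proposition \ref{prop:fast}}\label{sec:fast}

Put $q:=1-\mu$. Assumption \eqref{eq:standing} gives $D\geq8$ and $\lambda\leq2/D\leq q/4$. For $k\geq1$ and $t>0$ define
\[
u_k(t):=q^{k-1}e^{-t}\frac{t^k}{k!}.
\]
We first show that a path which is crossed unusually quickly has a good chance of being clean.

\begin{lemma}\label{lem:path}
Let $\pi$ be a path with $k\geq2t$ edges, whose inner vertices are seeds independently with probability $\mu$. If $\lambda\leq q/4$, then
\[
u_k(t)\leq\P\bigl(\pi\text{ is clean and }T(\pi)\leq t\bigr)\leq\P\bigl(T(\pi)\leq t\bigr)\leq4u_k(t).
\]
\end{lemma}

\begin{proof}
Let $N$ be a Poisson variable of mean $t$. A sum of $i$ independent exponentials of mean $1$ is at most $t$ with probability $\P(N\geq i)$. Since $\pi$ is clean with probability $q^{k-1}$, the lower bound follows.

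For the upper bound, let $J$ be the number of edges of $\pi$ with $\gamma_i=\lambda$. If $J=j$, then the first $k-1-j$ inner vertices are not seeds, so $\P(J=j)\leq q^{k-1-j}$. An exponential of rate $\lambda$ has the law of a sum of $1+Y$ independent exponentials of rate $1$, where $Y$ is independent of them and $\P(Y=y)=\lambda(1-\lambda)^y$ for $y\geq0$. Hence
\[
\P\bigl(T(\pi)\leq t\bigr)=\P(N\geq k+Z),
\]
where $Z$ is a sum of $J$ independent copies of $Y$ and is independent of $N$. Because $k\geq2t$, we have $\P(N=i+1)\leq\frac12\P(N=i)$ for all $i\geq k$. Thus $\P(N\geq k+z)\leq2^{1-z}\P(N=k)$ for all integers $z\geq0$. Moreover, $\E[2^{-Y}]=2\lambda/(1+\lambda)\leq q/2$. Altogether,
\[
\P\bigl(T(\pi)\leq t\bigr)\leq2\,\P(N=k)\,\E[2^{-Z}]\leq2\,\P(N=k)\sum_{j=0}^{k-1}q^{k-1-j}\Bigl(\frac q2\Bigr)^j\leq4u_k(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
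We choose a deadline $t\leq n$ that few paths meet. We then look for a clean crossing that meets it while none of its competitors does.

\medskip\noindent
\textbf{Step 1, choosing the deadline.}
Consider the continuous function
\[
t\longmapsto d^nu_{4n}(t)=\frac{e^{-t}}q\cdot\frac{(Dqt)^{4n}}{(4n)!}.
\]
At $t=n/(Dq)$ it is at most $q^{-1}(e/4)^{4n}$, which tends to $0$. At $t=n$ it is at least $(16/e)^n>1$, because $Dq\geq8$ and $(4n)!\leq(4n)^{4n}$. So for large $n$ we can fix $t\in[n/(Dq),\,n]$ such that, writing $u_k:=u_k(t)$,
\begin{equation}\label{eq:deadline}
d^nu_{4n}=\frac1{16}.
\end{equation}
For $2\leq k\leq4n$ we have $u_{k-1}/u_k=k/(qt)\leq4D$. Since $(4D)^2\leq D^4/2=d/2$, it follows that
\begin{equation}\label{eq:geometric}
d^{n-j}u_{4n-2j}\leq\frac{2^{-j}}{16}\qquad\text{for }0\leq j<n.
\end{equation}

\medskip\noindent
\textbf{Step 2, winning crossings.}
Fix a crossing $\pi=(v_0,\dots,v_{4n})$ of $W_n$. The rest of $W_n$ consists of $d-1$ copies of $W_{n,n-j-1}$ for each $0\leq j<n$. Each such copy is attached to $\pi$ by just two edges, one from $v_j$ to its entrance and one from its exit to $v_{4n-j}$. A \emph{detour} of $\pi$ is a path from $v_j$ to $v_{4n-j}$ through one of these copies. For each $j$ there are at most $d^{n-j}$ detours, and each has $4n-2j\geq2t$ edges.

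A path that starts at $v_0$ and ends on $\pi$ either is an initial segment of $\pi$ or contains a detour. Indeed, when it first leaves $\pi$ it enters one of the copies, and it must leave that copy by the other attaching edge. It cannot go from $v_{4n-j}$ to $v_j$ in this way, since it would already have visited $v_j$.

Call $\pi$ \emph{winning} if
\begin{itemize}
\item[(i)] $\pi$ is clean and $T(\pi)\leq t$, and
\item[(ii)] every detour $\sigma$ of $\pi$ has $T(\sigma)>t$.
\end{itemize}
Suppose that $\pi$ is winning. By (ii), a path containing a detour has passage time greater than $t$. So if $v_i$ is infected by time $t$, its infection path is $(v_0,\dots,v_i)$. If also $i<4n$, then by (i) it makes an attempt on $v_{i+1}$ by time $t$. By induction, every vertex of $\pi$ is infected by time $t$, and $\pi$ is the infection path of the exit. Consequently at most one crossing is winning, and if one is, then $W_n$ is fast.

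\medskip\noindent
\textbf{Step 3, summing over crossings.}
Conditions (i) and (ii) are independent, since the edges and inner vertices of the detours are not on $\pi$. By Lemma \ref{lem:path}, (i) has probability at least $u_{4n}$. By the same lemma and \eqref{eq:geometric}, (ii) fails with probability at most
\[
\sum_{j=0}^{n-1}d^{n-j}\cdot4u_{4n-2j}\leq\frac14\sum_{j\geq0}2^{-j}=\frac12 .
\]
So each of the $d^n$ crossings is winning with probability at least $u_{4n}/2$. These events are disjoint, and \eqref{eq:deadline} gives
\[
\P(W_n\text{ is fast})\geq\frac{d^nu_{4n}}2=\frac1{32}.\qedhere
\]
\end{proof}

\end{document}
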